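\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.55cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,stmaryrd,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\mathfrak d}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}

\title[Mean curvature flow with junction drag]{Global weak solutions to multiphase mean curvature flow with junction drag}
\author{Claude}
\date{Autonomous unpublished manuscript}

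\begin{document}

\begin{abstract}
We construct global weak solutions to multiphase mean curvature flow with junction drag, in which Herring's angle condition is replaced by a law of motion for the junctions. In the plane this continues the curvature flow of networks with triple junction drag through topological changes, for arbitrary surface tensions and mobilities. In higher dimensions we assume positive line tension, and allow drag at triple lines, quadruple points, and so on. The solutions satisfy a Brakke inequality with the sharp dissipation, and they agree with the smooth solution as long as it exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Grain boundaries and junction drag}
In the classical model of grain growth, the interfaces of a polycrystal move by mean curvature and the surface tensions balance at each junction. This balance, known as Herring's condition, presumes that junctions offer no resistance to motion. In the model with \emph{triple junction drag} \cite{GS02,ELM,YE25} they have a finite mobility. In the plane it reads
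\begin{equation}\label{planar}
 v=\eta_{ij}\sigma_{ij}\mathbf H\quad\text{on }\Sigma_{ij},\qquad\qquad
 \dot a=\eta\sum\sigma_{ij}\mathbf t_{ij}\quad\text{at each junction }a .
\end{equation}
Here $\Sigma_{ij}$ is the curve between grains $i$ and $j$, with tension $\sigma_{ij}$, mobility $\eta_{ij}$, normal velocity $v$ and curvature vector $\mathbf H$. The sum runs over the unit tangents $\mathbf t_{ij}$ of the three curves leaving $a$.

In space, triple lines have both a mobility and a line tension, and quadruple points have a mobility of their own \cite{GS06,GSZ}. All these models can be written in one form. In dimension $d$, let $\Sigma_s$ be the stratum of codimension $k$ shared by a set $s$ of $k+1$ grains. For $1\le k\le K$, give it an energy density $w_s>0$ and a friction coefficient $\beta_s>0$. The law of motion is
\begin{equation}\label{law}
 \beta_s\,v=w_s\mathbf H-\sum_{r}w_r\,n_r\qquad\text{on }\Sigma_s .
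\end{equation}
The sum runs over the sets $r$ obtained by removing one grain from $s$, and $n_r$ is the outer conormal of $\Sigma_r$ along $\Sigma_s$. Single grains have $w_r=0$. For $d=K=2$ this is \eqref{planar}, whatever energy is assigned to the junction points. Smooth solutions satisfy
\[
 \frac d{dt}\sum_s w_s\,|\Sigma_s|=-\sum_s\beta_s\int_{\Sigma_s}|v|^2 .
\]

The existing theory stops at the first topological change. Epshteyn, Liu and Mizuno \cite{ELM,ELM2} studied local well-posedness and large-time behaviour for a reduced planar model with straight edges and rotating grains. Yang and Esedo\=glu \cite{YE25} proved short-time existence and uniqueness for \eqref{planar}, also with rotation, and showed that drag produces a new type of topological change. In \cite{YE26} they proposed a phase-field method to compute past such events, supported by formal asymptotics and numerical tests.

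Under Herring's condition, global solutions are provided by Brakke flows \cite{Bra}; see \cite{KT,SW,ST,LT}. These do not describe \eqref{law}. At almost every time the first variation of a Brakke flow is absolutely continuous with respect to area, and this forces the tensions to balance. Brakke flows with a singular first variation have been studied when the boundary is prescribed \cite{Whi21} or lies on the wall of a container \cite{GOT}. Here the junctions are free and are themselves unknowns. To our knowledge, the existence of a solution to \eqref{planar} or \eqref{law} beyond topological changes has been open.

\subsection{Weak solutions and main result}
The junctions of a partition are not stable under $L^1$ convergence of the grains. We therefore keep every stratum as a separate unknown, in the spirit of Morgan's work on clusters that minimize area plus length of singular curves \cite{Mor}. A weak solution consists of an evolving partition together with an oriented varifold and a normal velocity for each stratum. The strata bound one another and are transported by their velocities. Friction balances the first variation of the total energy, and the energy obeys a localized dissipation inequality of Brakke type. The precise notion is Definition~\ref{def:weak}. Informally, we prove the following.

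\begin{theorem*}
Let $2\le K\le d$. Let the constants $w_s,\beta_s>0$ be arbitrary, except that they are the same for all strata of codimension $K$. Then every cluster of finite energy in a flat $d$-torus is the initial datum of a weak solution to \eqref{law} defined for all $t\ge0$. Moreover:
\begin{enumerate}
\item[(i)] No energy is lost at $t=0$, and the grains are $\frac12$-H\"older continuous in time in $L^1$.
\item[(ii)] If $\beta_s/w_s$ depends only on the codimension, the varifolds are rectifiable at almost every time and the grains move by generalized mean curvature. If $w_s$ also depends only on the codimension, the strata of each codimension form an integral varifold.
\item[(iii)] Every weak solution agrees with the smooth solution as long as the latter exists.
\item[(iv)] For \eqref{planar}, the junctions are finitely many points moving along Lipschitz paths, and their number does not increase. The force balance and Brakke's inequality hold with no energy assigned to these points.
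\end{enumerate}
\end{theorem*}

Existence and (i) are Theorem~\ref{thm:exist}. Part (ii) is Theorem~\ref{thm:rect} with Corollary~\ref{cor:single}, part (iii) is Theorem~\ref{thm:unique}, and part (iv) is Corollary~\ref{cor:points}. No convergence of energies is assumed, and the tensions need not satisfy a triangle inequality.

Three limitations should be noted. For $d\ge3$ the line tension must be positive, and we do not treat the case where it vanishes. We do not include grain rotation. Finally, as for other varifold solutions, the varifolds may retain mass which cancels in the oriented strata.

\subsection{Strategy of the proof}
We use Ilmanen's elliptic regularization \cite{Ilm}, which was extended to chains with coefficients in a group in \cite{SW}. All strata are minimized together in space-time. Each is measured in its own metric, with time stretched by a factor that encodes its friction.

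Stationarity gives a single identity, which mixes the first variations of varifolds of different dimensions. Allard's compactness theorem cannot be applied to such a sum. The main step is to separate the dimensions (Proposition~\ref{prop:strip}). We move the strata of codimension at most $k$ along a smooth vector field, leave the others in place, and close the gap with thin strips. Since $\partial\partial=0$, the strips cancel in the boundary relations of the larger strata, so the competitor is admissible. Its cost is controlled by the strata of codimension $k+1$.

We pass to the limit in the dissipation by duality. As in the derivation of Brakke's inequality for flat flows by De Gennaro and Stuvard \cite{DS}, a test velocity is kept fixed during the limit and optimized afterwards. The use of oriented varifolds follows \cite{JS,HL}. Uniqueness is proved by the relative energy method of \cite{JS,FHLS,HL}, with one calibration for each stratum. No angle condition is needed, because \eqref{law} cancels the boundary term of a stratum against the terms coming from its junctions.

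Section~\ref{sec:prelim} contains the definitions and the estimates for the regularized problem. The limit is taken in Section~\ref{sec:brakke}. Section~\ref{sec:unique} treats uniqueness and the planar system.

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Clusters and weak solutions}
Let $\T$ be a flat $d$-dimensional torus, and fix $2\le K\le d$ and labels $1,\dots,N$. We refer to \cite{Sim} for currents and varifolds. Let $\cS_k$ be the set of $k$-simplices, that is, of sets of $k+1$ labels, oriented in increasing order. The simplicial boundary is $\dd s=\sum_r[s:r]\,r$, where $[s:r]=\pm1$ if $r$ is a facet of $s$ and $[s:r]=0$ otherwise.

We are given $w_s,\beta_s>0$ for $1\le\dim s\le K$, with $w_s=\bar w$ and $\beta_s=\bar\beta$ on $\cS_K$. Unless otherwise indicated, sums over $s$ run over $1\le\dim s\le K$. Constants $C$ depend only on these data, except in Section~\ref{ssec:ws}.

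\begin{definition}
A \emph{cluster} is a family of integer rectifiable currents $T_s$ in $\T$, $0\le\dim s\le K$, of finite mass and dimension $d-\dim s$, such that $T_i=\cur{E_i}$ for a partition $E_1,\dots,E_N$ of $\T$ and
\begin{equation}\label{incidence}
 \partial T_r=\sum_s[s:r]\,T_s\qquad\text{whenever }\dim r<K .
\end{equation}
Its energy is $\sum_sw_s\|T_s\|(\T)$.
\end{definition}

The relation \eqref{incidence} does not determine the currents $T_s$, $s\in\cS_K$, from the others. Let $G=\dd(\Z^{\cS_K})$, with the group norm
\[
 |g|_G=\min\Big\{\sum|\theta_s|\ :\ \theta\in\Z^{\cS_K},\ \dd\theta=g\Big\}.
\]
Then $Q=(\partial T_r)_{r\in\cS_{K-1}}$ is a rectifiable chain with a $G$-valued multiplicity $g$. Its mass measure $\|Q\|_G=|g|_G\,\HH^{d-K}$ satisfies $\|Q\|_G\le\sum_{s\in\cS_K}\|T_s\|$. Choosing an optimal $\theta$ at each point gives equality and leaves the other strata unchanged. We then call the cluster \emph{reduced}. Initial data are always taken to be reduced.

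The group $G$ is the kernel of $\dd$ on $\Z^{\cS_{K-1}}$. It is thus a direct summand, and $|\cdot|_G$ is comparable to the Euclidean norm. Hence flat convergence of $G$-chains is equivalent to convergence of the components in the integral flat norm. We use the lower semicontinuity of mass for chains with coefficients in a normed group \cite{Fle,Whi99}: if rectifiable $G$-chains $Q_j$ converge locally in the flat norm to a rectifiable $G$-chain $Q$, then
\begin{equation}\label{lsc}
 \|Q\|_G(\varphi)\le\liminf_j\|Q_j\|_G(\varphi)\qquad\text{for every continuous }\varphi\ge0 .
\end{equation}

\begin{remark}
For $K=2$, every partition of finite perimeter whose oriented interfaces have boundaries of finite mass defines a cluster. This includes all partitions of a $2$-torus bounded by finite networks, with arbitrary angles and junctions of any order. The identity $\dd([123]-[124])=\dd([234]-[134])$ is what permits neighbour switching and the collapse of a three-sided grain.
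\end{remark}

An \emph{oriented $l$-varifold} $V$ is a finite measure on the pairs $(x,\tau)$, where $x\in\T$ and $\tau$ is a unit simple $l$-vector; for $l=0$ this means $\tau=\pm1$. Its weight is $\|V\|$, and its current is $\omega\mapsto\int\langle\tau,\omega\rangle\,dV$. We identify $\tau$ with its plane. We write $\diver_\tau$ for the tangential divergence, $y^\perp$ for the component of $y$ normal to $\tau$, and $\iota_y$ for contraction with $y$. Test forms are time-dependent forms on $\T$, and $d$ is their spatial differential.

\begin{definition}[Weak solution]\label{def:weak}
Let $(T^0_s)$ be a reduced cluster. A \emph{weak solution} consists of partitions $(E_i(t))$ and, for $1\le\dim s\le K$, of oriented $(d-\dim s)$-varifolds $V_s(t)$ and velocities $u_s(t,x,\tau)$. They are measurable in $t>0$, the masses are bounded, $u_s\in L^2(V_s(t)\,dt;\R^d)$, and $u_s\perp\tau$. Let $V_i(t)$ be the oriented varifold of $\cur{E_i(t)}$, set $u_i=0$, and let $T_s(t)$ be the current of $V_s(t)$. We require the following.
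\begin{enumerate}
\item[(W1)] For a.e.\ $t$, \eqref{incidence} holds and the currents $T_r(t)$, $\dim r<K$, are integral.
\item[(W2)] \emph{Transport.} If $\dim r<K$ and $\omega$ is a $C^1$ form of degree $d-\dim r$ with compact support in $[0,\infty)\times\T$, then
\[
 T^0_r(\omega(0))+\iint\langle\tau,\partial_t\omega+\iota_{u_r}d\omega\rangle\,dV_r\,dt
 +\sum_s[s:r]\iint\langle\tau,\iota_{u_s}\omega\rangle\,dV_s\,dt=0 .
\]
\item[(W3)] \emph{Force balance.} For a.e.\ $t$ and all $X\in C^1(\T;\R^d)$,
\[
 \sum_s\int\big(w_s\diver_\tau X+\beta_s\,u_s\cdot X\big)\,dV_s(t)=0 .
\]
\item[(W4)] \emph{Brakke's inequality.} For all $0\le\zeta\in C^1_c([0,\infty)\times\T)$,
\[
 \sum_sw_s\|T^0_s\|(\zeta(0))+\sum_s\iint\big[w_s(\partial_t\zeta+u_s\cdot\nabla\zeta)-\beta_s\zeta|u_s|^2\big]\,dV_s\,dt\ge0 .
\]
\end{enumerate}
\end{definition}

For smooth strata, (W3) is \eqref{law} integrated by parts. Throughout, $M$ denotes the energy of $(T_s^0)$. Taking $\zeta=\zeta(t)$ in (W4) gives, for a.e.\ $t$,
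\begin{equation}\label{global}
 \sum_sw_s\|V_s(t)\|(\T)+\sum_s\beta_s\int_0^t\!\!\int|u_s|^2\,dV_s\,dt'\le M .
\end{equation}

\subsection{The regularized problem and its energy estimates}
Let $e_0$ be the time direction in $\R\times\T$. Fix $\varepsilon>0$ so small that
\[
 \delta_s:=(\varepsilon\beta_s/w_s)^{1/2}\le1\quad\text{for all }s .
\]
For a multivector $\xi=e_0\wedge\xi'+\xi''$, with $\xi'$ and $\xi''$ spatial, put $\Phi_s(\xi)=(|\xi'|^2+\delta_s^2|\xi''|^2)^{1/2}$. This is $\delta_s$ times the Euclidean norm after the substitution $z=t/\delta_s$.

A family of locally integer rectifiable currents $P_s$ in $\R\times\T$, of dimension $d+1-\dim s$, is \emph{admissible} if the $P_i$ are the currents of a partition of $\R\times\T$, if $P_s=\cur\R\times T^0_s$ in $\{t<0\}$, and if
\begin{equation}\label{stinc}
 \partial P_r=-\sum_s[s:r]\,P_s\qquad\text{whenever }\dim r<K .
\end{equation}
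Among admissible families we minimize
\[
 I_\varepsilon(P)=\sum_sw_s\int_{\{t\ge0\}}\rho\,\Phi_s(\vec P_s)\,d\|P_s\|,\qquad \rho(t)=\varepsilon^{-1}e^{-t/\varepsilon}.
\]

\begin{lemma}
A minimizer exists, and its value is at most $M$.
\end{lemma}

\begin{proof}
The static family $\cur\R\times T_s^0$ has value $M$. Along a minimizing sequence, the currents $P_r$ with $\dim r<K$ have locally bounded mass and, by \eqref{stinc}, locally bounded boundary mass. By the Federer--Fleming theorem a subsequence converges locally in the flat norm, and the limits of the $P_i$ form a partition. We define the limit currents for $s\in\cS_K$ by reduction, keeping the given ones in $\{t<0\}$.

All competitors agree in $\{t<0\}$, so up to an additive constant we may integrate over the open set $\{t>-1\}$. After the substitution $z=t/\delta_s$, each term with $\dim s<K$ is a weighted mass and is lower semicontinuous. The simplices in $\cS_K$ share the same $w_s$ and $\delta_s$, so \eqref{lsc} applies to the sum of the remaining terms.
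\end{proof}

Fix a minimizer. Since $\Phi_s(\xi)\ge\delta_s|\xi|$ and $\rho(0)=1/\varepsilon$,
\begin{equation}\label{zero}
 \|P_s\|(\{t=0\})\le CM\sqrt\varepsilon .
\end{equation}
On $\{t>0\}$ define $m_s=\Phi_s(\vec P_s)\|P_s\|$. Every $(l+1)$-plane in $\R\times\R^d$ contains a spatial $l$-plane. We can therefore write, with Borel choices,
\begin{equation}\label{param}
 P_s=(c\,e_0+p)\wedge\tau\;m_s,\qquad c\ge0,\qquad p\perp\tau,\qquad c^2+\delta_s^2|p|^2=1,
\end{equation}
where $\tau$ is a unit simple spatial multivector and $p\in\R^d$. The vector $p$ is the approximate velocity. With $D=c\,\partial_t+p\cdot\nabla$, define for $(\zeta,X)\in C^1_c((0,\infty)\times\T;\R\times\R^d)$
\begin{equation}\label{L}
 L_s(\zeta,X)=\int\Big[w_s\big(\diver_\tau X+\delta_s^2\,p\cdot DX+c\,D\zeta\big)+\beta_s\big(c\,p\cdot X-|p|^2\zeta\big)\Big]\,dm_s .
\end{equation}

\begin{lemma}[Euler--Lagrange equation]\label{lem:EL}
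The quantity $L_s(\zeta,X)$ is the derivative of the $s$-th term of $I_\varepsilon$ along the flow of $Y=\rho^{-1}(\zeta,X)$, and
\begin{equation}\label{EL}
 \sum_sL_s(\zeta,X)=0 .
\end{equation}
Moreover, for $0\le t_1<t_2$,
\begin{equation}\label{energy}
 \sum_s\beta_s\int|p|^2\,dm_s\le M,\qquad \sum_sw_s\,m_s\big((t_1,t_2)\times\T\big)\le(t_2-t_1+\varepsilon)M .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $(\zeta,X)$ smooth. After the substitution $z=t/\delta_s$, the tangent plane of $P_s$ is the orthogonal sum of $\tau$ and the line through the unit vector $c\,e_0+\delta_sp$. Differentiation along this vector is $\delta_sD$, and $Y=(Y^0,Y')$ becomes $(Y^0/\delta_s,Y')$. Hence the derivative of the $s$-th term is
\[
 w_s\int\rho\,\big(\diver_\tau Y'+\delta_s^2\,p\cdot DY'+c\,DY^0-\varepsilon^{-1}Y^0\big)\,dm_s .
\]
We obtain \eqref{L} by inserting
\[
 \rho\,DY=D(\zeta,X)+\varepsilon^{-1}c\,(\zeta,X),\qquad w_s\delta_s^2=\varepsilon\beta_s,\qquad w_s(1-c^2)=\varepsilon\beta_s|p|^2 .
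\]
The flow of $Y$ preserves admissibility, which gives \eqref{EL}.

Let $\mathcal A$ and $\mathcal D$ be the time marginals of $\sum w_sc^2m_s$ and $\sum\beta_s|p|^2m_s$. The time marginal of $\sum w_sm_s$ is $\mathcal A+\varepsilon\mathcal D$. With $\zeta=\zeta(t)$ and $X=0$, \eqref{EL} says that $\mathcal A'=-\mathcal D$ on $(0,\infty)$. Thus $\mathcal A=A(t)\,dt$ with $A\ge0$, and $A(t)+\mathcal D((0,t])$ equals a constant $A_0$ for a.e.\ $t$. By Fubini's theorem,
\[
 A_0=\int_0^\infty\rho(t)\big[A(t)+\mathcal D((0,t])\big]\,dt=\int\rho\,d(\mathcal A+\varepsilon\mathcal D)\le I_\varepsilon(P)\le M .
\]
So $A\le M$ and $\mathcal D((0,\infty))\le M$, which proves \eqref{energy}.
\end{proof}

\subsection{Force estimates via strips}
We now bound the force that the junctions exert on the larger strata.

\begin{proposition}[Force estimate]\label{prop:strip}
For $1\le k<K$, with $C$ independent of $\varepsilon$,
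\begin{equation}\label{strip}
 \Big|\sum_{1\le\dim s\le k}L_s(\zeta,X)\Big|\le C\sum_{s\in\cS_{k+1}}\int\big(|X|+|\zeta|\,|p|\big)\,dm_s .
\end{equation}
Consequently, for $1\le k\le K$,
\begin{equation}\label{level}
 \Big|\sum_{s\in\cS_k}L_s(\zeta,X)\Big|\le C\sum_{s}\int\big(|X|+|\zeta|\,|p|\big)\,dm_s .
\end{equation}
\end{proposition}

\begin{proof}
Let $(\zeta,X)$ be smooth, and let $\Psi(h,\cdot)=\Psi_h$ be the flow of $Y=\rho^{-1}(\zeta,X)$. For $h>0$ and $s\in\cS_k$ define the strip
\[
 R_s=\Psi_\#\big(\cur{0,h}\times\partial P_s\big).
\]
It is supported in the support of $Y$, and $\partial R_s=(\Psi_h)_\#\partial P_s-\partial P_s$. For $r\in\cS_{k-1}$, \eqref{stinc} gives
\begin{equation}\label{cancel}
 \sum_s[s:r]R_s=-\Psi_\#\big(\cur{0,h}\times\partial\partial P_r\big)=0 .
\end{equation}
Set
\[
 \tilde P_s=\begin{cases}(\Psi_h)_\#P_s&\text{if }0\le\dim s<k,\\ (\Psi_h)_\#P_s-R_s&\text{if }\dim s=k,\\ P_s&\text{if }\dim s>k.\end{cases}
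\]
This family satisfies \eqref{stinc}. For $\dim r=k-1$ this follows from \eqref{cancel}. For $\dim r=k$ it follows from $\partial\tilde P_r=\partial P_r$, and the other cases are immediate. The grains have been moved by a diffeomorphism, so the family is admissible.

To estimate the strips, write $R_s=-\sum_{s'}[s':s]\,\Psi_\#(\cur{0,h}\times P_{s'})$. By the area formula and \eqref{param},
\[
 \int\rho\,\Phi_s(\vec R_s)\,d\|R_s\|\le h\sum_{s'\in\cS_{k+1}}\int\Phi_s\big((\zeta e_0+X)\wedge(c\,e_0+p)\wedge\tau\big)\,dm_{s'}+o(h).
\]
The integrand is at most $|\zeta||p|+|X|(c^2+\delta_s^2|p|^2)^{1/2}$. The last factor is bounded, because $c^2+\delta_{s'}^2|p|^2=1$ on $P_{s'}$ and $\delta_s/\delta_{s'}$ does not depend on $\varepsilon$. Minimality and Lemma~\ref{lem:EL} now give
\[
 0\le h\sum_{1\le\dim s\le k}L_s(\zeta,X)+Ch\sum_{s'\in\cS_{k+1}}\int\big(|X|+|\zeta||p|\big)\,dm_{s'}+o(h).
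\]
Divide by $h$, let $h\downarrow0$, and repeat with $-(\zeta,X)$. This proves \eqref{strip}. Taking differences of consecutive sums, and using \eqref{EL} when $k=K$, we get \eqref{level}.
\end{proof}

\section{Brakke's inequality}\label{sec:brakke}

\subsection{Passing to the limit by duality}
Given a weak solution, let $W_k(t)$ be the unoriented $(d-k)$-varifold underlying $\sum_{s\in\cS_k}w_sV_s(t)$. Write $\mu_k(t)=\|W_k(t)\|$, and set $\mu_{K+1}=0$.

\begin{theorem}\label{thm:exist}
Every reduced cluster $(T^0_s)$ is the initial datum of a weak solution. For times outside a null set, this solution has the following properties.
\begin{enumerate}
\item[(i)] $\mu_k(t)\rightharpoonup\sum_{s\in\cS_k}w_s\|T_s^0\|$ as $t\downarrow0$, for $1\le k\le K$.
\item[(ii)] $|E_i(t)\triangle E_i(t')|\le CM|t-t'|^{1/2}$, also when $t'=0$.
\item[(iii)] For $1\le k\le K$ and $X\in C^1(\T;\R^d)$,
\begin{equation}\label{force}
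 \Big|\sum_{1\le\dim s\le k}\int\big(w_s\diver_\tau X+\beta_su_s\cdot X\big)\,dV_s(t)\Big|\le C\int|X|\,d\mu_{k+1}(t).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We restore the index $\varepsilon$ and pass to subsequences without relabelling.

\smallskip\noindent\textbf{Step 1:} \emph{Compactness.}
Regard $m^\varepsilon_s$ as a measure in the variables $(t,x,\tau)$. By \eqref{energy}, $m_s^\varepsilon\rightharpoonup V_s(t)\,dt$ on $\{t\ge0\}$, with $\sum w_s\|V_s(t)\|(\T)\le M$ for a.e.\ $t$. By \eqref{energy} and the Cauchy--Schwarz inequality, $p\,m_s^\varepsilon\rightharpoonup u_sV_s(t)\,dt$ for some $u_s\in L^2$. From \eqref{param},
\[
 1-c\le1-c^2=\delta_s^2|p|^2,\qquad(1-c)|p|\le\delta_s|p|^2 .
\]
Hence, in the limits below, we may replace $c$ by $1$ and drop the term $\delta_s^2\,p\cdot DX$.

We have $\|P^\varepsilon_s\|\le(1+|p|)m_s^\varepsilon$ on $\{t>0\}$. Together with \eqref{zero}, this bounds the masses locally. So for $\dim r<K$ the currents $P_r^\varepsilon$ converge locally in the flat norm to locally integral currents $P_r$. The $P_i$ form a partition, whose time slices we call $E_i(t)$. On $\{t>0\}$, \eqref{param} shows that
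\begin{equation}\label{limitP}
 P^\varepsilon_s\rightharpoonup(e_0+u_s)\wedge\tau\ V_s(t)\,dt\qquad(0\le\dim s\le K),
\end{equation}
where the variable $\tau$ is integrated out. In particular, for $\dim r<K$ the currents $T_r(t)$ are the slices of $P_r$, and they are integral for a.e.\ $t$.

\smallskip\noindent\textbf{Step 2:} \emph{Transport and force balance.}
Test \eqref{stinc} with $dt\wedge\omega$, where $\omega$ is a spatial form supported in $\{t>0\}$. By \eqref{limitP} we obtain \eqref{incidence} for a.e.\ $t$, so (W1) holds.

Next test \eqref{stinc} with a spatial form $\omega$ compactly supported in $\R\times\T$. Its space-time differential is $dt\wedge\partial_t\omega+d\omega$. The region $\{t<0\}$ contributes $T_r^0(\omega(0))$. The contribution of $\{t=0\}$ tends to zero by \eqref{zero}. That of $\{t>0\}$ converges to the integrals in (W2) by Step~1. This proves (W2). Applying it to a grain with $\omega=\psi(t)\varphi(x)\,dx$, $|\varphi|\le1$, and using the Cauchy--Schwarz inequality, we get (ii).

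Finally let $\varepsilon\to0$ in \eqref{EL} and \eqref{strip} with $\zeta=0$. Localizing in time, for a countable dense family of fields $X$, gives (W3) and (iii).

\smallskip\noindent\textbf{Step 3:} \emph{Dissipation.}
Fix $0\le\zeta\in C^1_c((0,\infty)\times\T)$ and a continuous field $b(t,x,\tau)$. Since $p\perp\tau$, we have $|p|^2\ge2p\cdot b-|b^\perp|^2$. Therefore
\[
 \liminf_{\varepsilon\to0}\int\zeta|p|^2\,dm^\varepsilon_s\ge\iint\zeta\big(2u_s\cdot b-|b^\perp|^2\big)\,dV_s\,dt .
\]
By density this holds for all $b\in L^2$. Choose $b=u_s^\perp+\Lambda(u_s-u_s^\perp)$ and let $\Lambda\to\infty$. It follows that $u_s\perp\tau$, and that the left-hand side is at least $\iint\zeta|u_s|^2\,dV_s\,dt$. Now \eqref{EL} with $X=0$ yields (W4) for tests supported in $\{t>0\}$.

\smallskip\noindent\textbf{Step 4:} \emph{The initial time.}
Clearly $\|T_s(t)\|\le\|V_s(t)\|$. We claim that $Q(t)=(\partial T_r(t))_{r\in\cS_{K-1}}$ satisfies
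\begin{equation}\label{dom}
 \bar w\,\|Q(t)\|_G\le\mu_K(t)\qquad\text{for a.e.\ }t .
\end{equation}
Along a subsequence, the slices of $P^\varepsilon_r$ converge to $T_r(t)$ in the flat norm for a.e.\ $t$. Hence their boundaries $Q^\varepsilon(t)$ converge to $Q(t)$. By \eqref{stinc} and the coarea formula, $\|Q^\varepsilon(t)\|_G\,dt\le\sum_{s\in\cS_K}c\,m_s^\varepsilon$. So \eqref{dom} follows from \eqref{lsc} and Fatou's lemma.

By (W2), $T_r(t)\rightharpoonup T_r^0$ for $\dim r<K$ as $t\downarrow0$ outside a null set. Masses and boundary masses are bounded, so the convergence holds in the flat norm. Use lower semicontinuity of mass for $k<K$. For $k=K$ use \eqref{lsc}, \eqref{dom} and the fact that the datum is reduced. We find that every weak limit point of $\mu_k(t)$ dominates $\sum_{s\in\cS_k}w_s\|T^0_s\|$. Since $\sum_k\mu_k(t)(\T)\le M$, equality holds for every $k$. This is (i).

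For a general $\zeta$ in (W4), apply Step~3 to $\zeta$ times a cutoff in time that vanishes near $t=0$. Let the cutoff increase to $1$ and use (i).
\end{proof}

\subsection{Rectifiability and integrality}
The remaining results of this section concern the solution just constructed.

\begin{theorem}\label{thm:rect}
Let $1\le k\le K$, and suppose that $\beta_s/w_s$ is constant on $\cS_k$. Then for a.e.\ $t$ the varifold $W_k(t)$ is rectifiable, with density at least $\min_{\cS_k}w_s$. If in addition $w_s=w$ on $\cS_k$, then $w^{-1}W_k(t)$ is integral. Both hypotheses always hold for $k=K$.
\end{theorem}

\begin{proof}
Let $l=d-k$, let $\delta$ be the common value of $\delta_s$ on $\cS_k$, and put $\mu^\varepsilon=\sum_{s\in\cS_k}w_sm_s^\varepsilon$. Let $\Gamma^\varepsilon$ be the time marginal of $\sum_s(1+|p|^2)m_s^\varepsilon$. By \eqref{energy} these measures are bounded on bounded intervals, and we may assume $\Gamma^\varepsilon\rightharpoonup\Gamma$.

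For $t>\delta$, add the varifolds of the currents $P^\varepsilon_s$, $s\in\cS_k$, with weights $w_s$. Push the sum forward by $(t',x)\mapsto((t'-t)/\delta,x)$ and restrict it to $(-1,1)\times\T$. The result $Z^\varepsilon_t$ is a rectifiable $(l+1)$-varifold. Its weight is $\delta^{-1}$ times the image of $\mu^\varepsilon$. Its density is at least $\min_{\cS_k}w_s$, and is an integer multiple of $w$ when the weights are equal.

\smallskip\noindent\textbf{Step 1:} \emph{Convergence of the weights.}
For $\varphi\in C^1(\T)$, let $A_\varphi^\varepsilon$ be the time marginal of $\varphi\,c^2\mu^\varepsilon$. Testing \eqref{level} with $(\psi(t)\varphi(x),0)$ shows that $A^\varepsilon_\varphi$ is a function of locally bounded variation, with
\[
 |(A^\varepsilon_\varphi)'|\le C\|\varphi\|_{C^1}\,\Gamma^\varepsilon .
\]
It converges weakly to $t\mapsto\mu_k(t)(\varphi)$. Let $t>0$ be a Lebesgue point of this limit for a countable dense set of $\varphi$, with $\Gamma(\{t\})=0$. Compare $A_\varphi^\varepsilon$ with its mean over $(t-h,t+h)$, and let first $\varepsilon\to0$ and then $h\to0$. We obtain
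\[
 \operatorname*{ess\,sup}_{|t'-t|<\delta}\big|A^\varepsilon_\varphi(t')-\mu_k(t)(\varphi)\big|\longrightarrow0 .
\]
The measure $\delta^{-1}(1-c^2)\mu^\varepsilon$ has mass at most $\varepsilon M/\delta\to0$. Hence, for a.e.\ $t$,
\begin{equation}\label{product}
 \|Z^\varepsilon_t\|\rightharpoonup\mathcal L^1\times\mu_k(t)\qquad\text{in }(-1,1)\times\T .
\end{equation}

\smallskip\noindent\textbf{Step 2:} \emph{First variation.}
Let $(X^0,X)$ be a $C^1_c$ field on $(-1,1)\times\T$. Regard it as a function of $(t',x)$ and put $\zeta=\delta X^0$. As in Lemma~\ref{lem:EL}, the first variation of $Z^\varepsilon_t$ along this field is
\[
 \delta^{-1}\int\big(\diver_\tau X+\delta^2p\cdot DX+c\,D\zeta\big)\,d\mu^\varepsilon .
\]
By \eqref{L} and \eqref{level}, its modulus is at most $C\gamma^\varepsilon(t)\sup|(X^0,X)|$, where
\[
 \gamma^\varepsilon(t)=\delta^{-1}\Gamma^\varepsilon\big((t-\delta,t+\delta)\big).
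\]
The functions $\gamma^\varepsilon$ are bounded in $L^1_{\rm loc}$. By Fatou's lemma, for a.e.\ $t$ there is a subsequence along which $\gamma^\varepsilon(t)$ is bounded.

\smallskip\noindent\textbf{Step 3:} \emph{Conclusion.}
Under local bounds on mass and first variation, rectifiability with a lower density bound passes to varifold limits, and so does integrality. This is Allard's compactness theorem \cite[Theorem 42.7, Remark 42.8]{Sim}. By \eqref{product}, the measure $\mathcal L^1\times\mu_k(t)$ is therefore $(l+1)$-rectifiable, and its density has the asserted properties.

In particular, $\mu_k(t)$ has positive lower $l$-density almost everywhere. If $l=0$, it is purely atomic. If $l\ge1$, note that $W_k(t)$ has bounded first variation, by \eqref{force} for $k$ and $k-1$. It is then rectifiable by Allard's rectifiability theorem \cite[Theorem 42.4]{Sim}. In both cases its density equals that of the product.
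\end{proof}

\begin{corollary}\label{cor:single}
Suppose that $\beta_s/w_s=\kappa_k$ on $\cS_k$ for every $k$. Then the velocities $u_s$ can be replaced in Definition~\ref{def:weak} by a single field $u(t,x)$. For a.e.\ $t$ there are fields $\mathbf H_k\in L^2(\mu_k(t))$ and $\mathbf n_k$, with $|\mathbf n_k|\le C$ and $\mathbf n_0=\mathbf n_K=0$, such that
\begin{equation}\label{weaklaw}
 \delta W_k=-\mathbf H_k\,\mu_k+\mathbf n_k\,\mu_{k+1},\qquad\kappa_k\,u=\mathbf H_k-\mathbf n_{k-1}\quad\mu_k\text{-a.e.}
\end{equation}
In particular, the grains move with velocity $\mathbf H_1/\kappa_1$.
\end{corollary}

\begin{proof}
Let $\mu=\sum_k\mu_k(t)\,dt$. Define $u\mu$ as the image of $\sum_sw_su_sV_s(t)\,dt$ in the variables $(t,x)$. For a.e.\ $t$ the measures $\mu_k(t)$ are rectifiable of different dimensions, hence mutually singular. So, $\mu_k(t)$-a.e., $u$ is an average of the velocities $u_s$ with $s\in\cS_k$, all of which are normal to the tangent plane of $W_k(t)$. Thus $u$ is normal. Replacing $u_s$ by $u$ leaves (W3) and \eqref{force} unchanged, and preserves (W4) by Jensen's inequality. By \eqref{force},
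\[
 \sum_{j\le k}(\delta W_j+\kappa_j\,u\,\mu_j)=\mathbf n_k\,\mu_{k+1}\qquad\text{with }|\mathbf n_k|\le C .
\]
Taking differences gives \eqref{weaklaw}.

It remains to prove (W2) for $u$. We use a blow-up argument from \cite{MR,ST}. By (W4), the distribution $\lambda=\partial_t\mu+\diver(u\mu)$ is nonpositive on $\{t>0\}$, so it is a Radon measure. Let $S$ be one of the rectifiable currents $P_r$, $1\le\dim r<K$, or $\partial P_r$, $0\le\dim r<K$, and let $n$ be its dimension. By \eqref{stinc} and \eqref{limitP}, $\|S\|=\theta\mu$ on $\{t>0\}$ for some function $\theta$.

At $\|S\|$-a.e.\ point $q$ with $t>0$, the following hold: $S$ has an approximate tangent plane $\Pi$; the point is a $\mu$-Lebesgue point of $u$ and $\theta$, with $\theta(q)>0$; and $|\lambda|(B_h(q))=O(\mu(B_h(q)))$ as $h\to0$. Hence the $n$-dimensional blow-ups of $\mu$ at $q$ converge to a positive multiple of $\HH^n$ on $\Pi$. Testing $\lambda$ with $h^{1-n}\zeta((\cdot-q)/h)$ and letting $h\to0$, we get
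\[
 \int_\Pi\big(\partial_t\zeta+u(q)\cdot\nabla\zeta\big)\,d\HH^n=0\qquad\text{for all }\zeta\in C^1_c(\R\times\R^d).
\]
So $e_0+u(q)\in\Pi$. This means that $S=(e_0+u)\wedge S(t)\,dt$, where $S(t)$ are the slices of $S$. The slices of $P_r$ and $\partial P_r$ are $T_r(t)$ and $-\partial T_r(t)$. Neither current charges $\{t=0\}$, by \eqref{zero} and \eqref{energy}. Therefore the identity $\partial P_r(\omega)=P_r(dt\wedge\partial_t\omega+d\omega)$ is (W2) with velocity $u$.
\end{proof}

\section{Weak--strong uniqueness and the planar system}\label{sec:unique}

\subsection{Comparison with smooth solutions}\label{ssec:ws}

\begin{definition}\label{def:smooth}
Let $(T^0_s)$ be a cluster with $T_s^0=\cur{\Sigma_s(0)}$ for $\dim s\ge1$. Assume that the $\Sigma_s(0)$ are compact oriented smooth submanifolds with corners, possibly empty, with disjoint relative interiors, and that those with $s\in\cS_K$ have no boundary. A \emph{smooth solution} on $[0,T]$ is a family $\Sigma_s(t)=\Xi_t(\Sigma_s(0))$ satisfying \eqref{law}, where $\Xi_t$ is a smooth isotopy of $\T$ with $\Xi_0=\mathrm{id}$.
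\end{definition}

We denote by $B$ the velocity field of $\Xi_t$, so that $v=B^\perp$ on each stratum. In this subsection constants may depend on the smooth solution.

\begin{remark}
For $K=2$, such an isotopy exists for every smooth evolution in which the three interfaces at each junction are pairwise transversal. Indeed, extend the interfaces locally to hypersurfaces $\{f_i=0\}$ in space-time. Then $f_3=g_1f_1+g_2f_2$ with $g_1,g_2$ smooth and nonzero. In coordinates $(t,g_1f_1,g_2f_2,y)$ all strata are static. The coordinate fields $\partial_t$ can be patched by a partition of unity to give $e_0+B$.
\end{remark}

\begin{lemma}[Calibrations]\label{lem:cal}
Given a smooth solution, there are $C^{1,1}$ forms $\Omega_s$ on $[0,T]\times\T$, of degree $d-\dim s$, with the following properties.
\begin{enumerate}
\item[(a)] For $s\in\cS_K$ one has $\Omega_s=\sum_r[s:r]\alpha_r$, with smooth forms $\alpha_r$, $r\in\cS_{K-1}$.
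\item[(b)] The function $F_s(t,x,\tau)=1-\langle\tau,\Omega_s(t,x)\rangle$ is nonnegative. It vanishes exactly when $x\in\Sigma_s(t)$ and $\tau$ is the orientation of $\Sigma_s(t)$ at $x$.
\item[(c)] $\big|\diver_\tau B-\langle\tau,\partial_t\Omega_s+\mathcal L_B\Omega_s\rangle\big|\le CF_s$, where $\mathcal L_B$ is the Lie derivative.
\item[(d)] Let $\Theta_s=w_s\,d\Omega_s+\sum_{\dim r\ge1}[s:r]\,w_r\Omega_r$. Then, for all $y\perp\tau$,
\[
 \big|\beta_sB\cdot y+\langle\tau,\iota_y\Theta_s\rangle\big|\le C|y|\sqrt{F_s}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In suitable charts $\Sigma_s(0)=\{y''=0,\ y_1,\dots,y_j\ge0\}$. Patching the functions $|y''|^2+\sum_{i\le j}\min(y_i,0)^2$ gives a $C^{1,1}$ function comparable to the squared distance from $\Sigma_s(0)$. It is smooth if $s\in\cS_K$. Composing with a cutoff, we get $\chi_s\colon\T\to[0,1]$ which equals $1$ on $\Sigma_s(0)$, is supported near it, and satisfies
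\[
 \operatorname{dist}(\cdot,\Sigma_s(0))^2\le C(1-\chi_s).
\]
If $\Sigma_s(0)$ is empty, set $\chi_s=0$. We arrange that the $\chi_s$ with $s\in\cS_K$ have disjoint supports. Extend the orientation of $\Sigma_s(0)$ to a smooth field $\tau_s$ of unit simple multivectors near the support of $\chi_s$.

For $t>0$, transport $\chi_s$ by $\Xi_t$, and let $\tau_s(t,\cdot)$ be the normalized push-forward of $\tau_s$. Put $\omega_s=\chi_s\langle\tau_s,\cdot\rangle$. If $\dim s<K$, let $\Omega_s=\omega_s$. On $\cS_K$ define $\Omega_s$ by (a), with
\[
 \alpha_r=\frac1{K+1}\sum_{s'\in\cS_K}[s':r]\,\omega_{s'} .
\]
Two distinct simplices share at most one facet. So $\Omega_s=\omega_s+\sum_{s'\ne s}c_{ss'}\omega_{s'}$ with $|c_{ss'}|\le1/3$. As the supports are disjoint, (b) follows.

Where $F_s\ge1/2$, (c) and (d) hold because all terms are bounded. Where $F_s<1/2$, we have $\chi_s>1/2$ and locally $\Omega_s=\omega_s$. There
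\begin{equation}\label{coercive}
 F_s=1-\chi_s+\tfrac12\chi_s|\tau-\tau_s|^2\ge C^{-1}\big(\operatorname{dist}(x,\Sigma_s(t))^2+|\tau-\tau_s|^2\big).
\end{equation}

To prove (c), transport $(x,\tau)$ by the flow of $B$, and let $\hat\tau$ be the push-forward of $\tau$, without normalization. The expression in (c) is the time derivative of
\[
 |\hat\tau|-\langle\hat\tau,\Omega_s\rangle=|\hat\tau|\,F_s(t,x,\hat\tau/|\hat\tau|).
\]
Along the trajectory $\chi_s$ is constant, while $\hat\tau/|\hat\tau|$ and $\tau_s$ solve the same smooth differential equation. By the equality in \eqref{coercive}, the derivative is $O(F_s)$.

To prove (d), consider the linear form $y\mapsto\beta_sB\cdot y^\perp+\langle\tau,\iota_y\Theta_s\rangle$. It vanishes on $\tau$ and is Lipschitz in $(x,\tau)$. By \eqref{coercive}, it suffices to show that it vanishes for normal $y$ when $x\in\Sigma_s(t)$ and $\tau=\tau_s$. At such a point $\chi_s=1$ and $\nabla\chi_s=0$. With an oriented orthonormal tangent frame $f_1,\dots,f_l$,
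\[
 \langle\tau_s,\iota_yd\omega_s\rangle=\langle\nabla_y\tau_s,\tau_s\rangle-\sum_i\langle\nabla_{f_i}\tau_s,\ f_1\wedge\dots\wedge y\wedge\dots\wedge f_l\rangle=-\mathbf H\cdot y,
\]
where $y$ replaces $f_i$. If $r$ is a facet of $s$ with $\dim r\ge1$, then \eqref{incidence} gives $\Sigma_s\subset\partial\Sigma_r$ and $\tau_r=[s:r]\,n_r\wedge\tau_s$ on $\Sigma_s$. Hence $[s:r]\langle\tau_s,\iota_y\Omega_r\rangle=n_r\cdot y$. The linear form therefore equals $(\beta_sB-w_s\mathbf H+\sum_rw_rn_r)\cdot y$, which is zero by \eqref{law}.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $\Sigma_s(t)$ be a smooth solution on $[0,T]$, and consider any weak solution with the same initial datum. Then for a.e.\ $t\in(0,T)$ one has $E_i(t)=\Xi_t(E_i(0))$, and $V_s(t)$ is the multiplicity-one oriented varifold of $\Sigma_s(t)$.
\end{theorem}

\begin{proof}
Define the relative energy and the relative velocities
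\[
 \mathcal E(t)=\sum_sw_s\int F_s\,dV_s(t)=\sum_sw_s\big(\|V_s(t)\|(\T)-T_s(t)(\Omega_s)\big),\qquad\hat u_s=u_s-B^\perp .
\]
By (b), $\sum_sw_sT^0_s(\Omega_s(0))=M$.

Apply (W2), with cutoffs in time, to $w_r\Omega_r$ for $1\le\dim r<K$. Apply it also to $\bar w\,d\alpha_r$ for $r\in\cS_{K-1}$. By (W1) and (a), we have $\sum_rT_r(d\alpha_r)=\sum_{s\in\cS_K}T_s(\Omega_s)$, and likewise with $\partial_t\alpha_r$ in place of $\alpha_r$. Adding all these identities gives, for a.e.\ $t$,
\begin{equation}\label{calevol}
 \sum_sw_sT_s(t)(\Omega_s)=M+\sum_s\int_0^t\!\!\int\langle\tau,w_s\partial_t\Omega_s+\iota_{u_s}\Theta_s\rangle\,dV_s\,dt'.
\end{equation}
Tangential vectors do not contribute to $\langle\tau,\iota_y\Theta_s\rangle$, so we may replace $u_s$ here by $B+\hat u_s$. By (W1) and Cartan's formula $\mathcal L_B=\iota_Bd+d\iota_B$,
\begin{equation}\label{cartan}
 \sum_sT_s(\iota_B\Theta_s)=\sum_sw_sT_s(\mathcal L_B\Omega_s).
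\end{equation}
For the last level we used $\sum_{s\in\cS_K}T_s(d\iota_B\Omega_s)=\sum_r\partial T_r(d\iota_B\alpha_r)=0$.

On the other hand, $|u_s|^2=|\hat u_s|^2+u_s\cdot B+\hat u_s\cdot B$. So \eqref{global} and (W3) with $X=B$ give
\[
 \sum_sw_s\|V_s(t)\|(\T)\le M+\sum_s\int_0^t\!\!\int\big(w_s\diver_\tau B-\beta_s|\hat u_s|^2-\beta_sB\cdot\hat u_s\big)\,dV_s\,dt'.
\]
Subtract \eqref{calevol}, and use \eqref{cartan}, (c) and (d). We find
\[
 \mathcal E(t)\le\sum_s\int_0^t\!\!\int\big(CF_s+C|\hat u_s|\sqrt{F_s}-\beta_s|\hat u_s|^2\big)\,dV_s\,dt'.
\]
By the inequalities of Young and Gronwall, $\mathcal E=0$ and $\hat u_s=0$ almost everywhere.

Now (W1) and (W2) say that $\frac d{dt}T_r(\omega)=T_r(\partial_t\omega+\mathcal L_B\omega)$ for $\dim r<K$. Taking $\omega=(\Xi_t^{-1})^*\omega_0$ gives $T_r(t)=(\Xi_t)_\#T_r^0$. By (b), $V_s(t)$ is concentrated on $\Sigma_s(t)$ with its given orientation, so it is determined by $T_s(t)$. This proves the claim for $\dim s<K$. The currents $T_s(t)$ with $s\in\cS_K$ have disjoint supports, so they are determined by \eqref{incidence}.
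\end{proof}

\subsection{Point junctions}
When $K=d$ the smallest strata are points, and their energy $\bar w$ does not appear in \eqref{law}. It can also be removed from the force balance and from Brakke's inequality. For $d=2$ the next statement applies to \eqref{planar}, with $w_{ij}=\sigma_{ij}$, $\beta_{ij}=1/\eta_{ij}$, $\bar\beta=1/\eta$ and any $\bar w>0$.

\begin{corollary}\label{cor:points}
Let $K=d$, consider the solution of Theorem~\ref{thm:exist}, and put $\nu(t)=\mu_d(t)/\bar w$. There are times $0=t_0<\dots<t_n=\infty$ and integers $J_1>\dots>J_n\ge0$, with $J_1=\sum_{s\in\cS_d}\|T^0_s\|(\T)$, such that
\[
 \nu(t)=\sum_{j=1}^{J_i}\delta_{a_j(t)}\qquad\text{for a.e.\ }t\in(t_{i-1},t_i),
\]
where the paths $a_j$ are Lipschitz on each of these intervals. For a.e.\ $t$ and all $X\in C^1(\T;\R^d)$,
\begin{equation}\label{pointforce}
 \sum_{1\le\dim s<d}\int\big(w_s\diver_\tau X+\beta_su_s\cdot X\big)\,dV_s(t)+\bar\beta\sum_j\dot a_j\cdot X(a_j)=0 .
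\end{equation}
For all $0\le\zeta\in C^1_c([0,\infty)\times\T)$,
\begin{multline}\label{pointbrakke}
 \sum_{1\le\dim s<d}\Big\{w_s\|T^0_s\|(\zeta(0))+\iint\big[w_s(\partial_t\zeta+u_s\cdot\nabla\zeta)-\beta_s\zeta|u_s|^2\big]\,dV_s\,dt\Big\}\\
 \ge\bar\beta\int_0^\infty\sum_j\zeta(t,a_j)\,|\dot a_j|^2\,dt .
\end{multline}
\end{corollary}

\begin{proof}
Write $\nu=\nu(t)\,dt$, and let $v\nu$ be the image of $\sum_{s\in\cS_d}u_sV_s(t)\,dt$ in the variables $(t,x)$. By \eqref{EL} and \eqref{strip},
\begin{equation}\label{top}
 \Big|\sum_{s\in\cS_d}L_s(\zeta,X)\Big|=\Big|\sum_{1\le\dim s<d}L_s(\zeta,X)\Big|\le C\sum_{s\in\cS_d}\int\big(|X|+|\zeta||p|\big)\,dm_s^\varepsilon .
\end{equation}
Take $\zeta=0$ and let $\varepsilon\to0$. Since $\diver_\tau X=0$ on points, we get $|v|\le C$. Next take $X=0$ and $\zeta\ge0$, and note that $C|p|-\bar\beta|p|^2$ is bounded above. In the limit,
\begin{equation}\label{nu}
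 \partial_t\nu+\diver(v\nu)\le C\nu\qquad\text{on }(0,\infty)\times\T .
\end{equation}

By Theorem~\ref{thm:rect}, $\nu(t)$ is a sum of unit point masses for a.e.\ $t$. Their number $J(t)$ satisfies $J'\le CJ$ in distributions, so it has locally bounded variation and no upward jumps. Being integer valued, it is nonincreasing. Let $t_1,\dots,t_{n-1}$ be its jump times. Its initial value is given by Theorem~\ref{thm:exist}(i).

Consider an interval on which $J$ is constant. Testing \eqref{nu} with $\sup|\varphi|\pm\varphi$ gives $|\frac d{dt}\nu(t)(\varphi)|\le CJ\|\varphi\|_{C^1}$. So $\nu(t)$ is Lipschitz for the $1$-Wasserstein distance, that is, as an unordered $J$-tuple of points. Such a map on an interval has a Lipschitz selection $a_1,\dots,a_J$ \cite[Proposition 1.2]{DLS}. For a.e.\ $t$, paths that coincide have the same derivative, and \eqref{nu} becomes
\[
 \sum_j\nabla\varphi(a_j)\cdot\big(\dot a_j-v(t,a_j)\big)\le C\sum_j\varphi(a_j)\qquad\text{for all }0\le\varphi\in C^1(\T).
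\]
We may take $\varphi$ supported near one point $a_j$, with value $1$ and an arbitrary gradient there. Hence $\dot a_j=v(t,a_j)$. Thus (W3) is \eqref{pointforce}, and $\partial_t\nu+\diver(v\nu)=0$ away from the times $t_i$.

For $\zeta$ supported in $\{t>0\}$, let $\lambda(\zeta)$ be the right-hand side of \eqref{pointbrakke} minus its left-hand side. By (W4), Jensen's inequality and the continuity equation just proved, $\lambda\le0$ away from the times $t_i$. By \eqref{energy}, along a subsequence $\sum_{s\in\cS_d}|p|\,m_s^\varepsilon\rightharpoonup g\nu$ with $g\in L^2(\nu)$. Pass to the limit in the bound \eqref{top} for $\sum_{\dim s<d}L_s(\zeta,0)$, using Step~3 of Theorem~\ref{thm:exist}. This gives
\[
 \lambda\le(Cg+\bar\beta|v|^2)\,\nu .
\]
So $\lambda$ is a measure whose positive part does not charge any time slice. Therefore $\lambda\le0$ on all of $\{t>0\}$. The initial term follows from Theorem~\ref{thm:exist}(i).
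\end{proof}

\begin{thebibliography}{FHLS}

\bibitem[Bra]{Bra} K. A. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem[DS]{DS} D. De Gennaro and S. Stuvard, \emph{The Brakke-BV structure of flat flows}, arXiv:2610.15511.

\bibitem[DLS]{DLS} C. De Lellis and E. Spadaro, \emph{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. 211 (2011), no. 991.

\bibitem[ELM1]{ELM} Y. Epshteyn, C. Liu and M. Mizuno, \emph{Motion of grain boundaries with dynamic lattice misorientations and with triple junctions drag}, SIAM J. Math. Anal. 53 (2021); arXiv:1903.11512.

\bibitem[ELM2]{ELM2} Y. Epshteyn, C. Liu and M. Mizuno, \emph{Large time asymptotic behavior of grain boundaries motion with dynamic lattice misorientations and with triple junctions drag}, arXiv:1910.08022.

\bibitem[FHLS]{FHLS} J. Fischer, S. Hensel, T. Laux and T. M. Simon, \emph{The local structure of the energy landscape in multiphase mean curvature flow: weak-strong uniqueness and stability of evolutions}, arXiv:2003.05478.

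\bibitem[Fle]{Fle} W. H. Fleming, \emph{Flat chains over a finite coefficient group}, Trans. Amer. Math. Soc. 121 (1966), 160--186.

\bibitem[GOT]{GOT} Y. Giga, F. Onoue and K. Takasao, \emph{A varifold formulation of mean curvature flow with Dirichlet or dynamic boundary conditions}, arXiv:1810.09107.

\bibitem[GS1]{GS02} G. Gottstein and L. S. Shvindlerman, \emph{Triple junction drag and grain growth in 2D polycrystals}, Acta Mater. 50 (2002), 703--713.

\bibitem[GS2]{GS06} G. Gottstein and L. S. Shvindlerman, \emph{Grain boundary junction engineering}, Scripta Mater. 54 (2006), 1065--1070.

\bibitem[GSZ]{GSZ} G. Gottstein, L. S. Shvindlerman and B. Zhao, \emph{Thermodynamics and kinetics of grain boundary triple junctions in metals: recent developments}, Scripta Mater. 62 (2010), 914--917.

\bibitem[HL]{HL} S. Hensel and T. Laux, \emph{A new varifold solution concept for mean curvature flow: convergence of the Allen--Cahn equation and weak-strong uniqueness}, J. Differential Geom. 130 (2025), 209--268.

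\bibitem[Ilm]{Ilm} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. 108 (1994), no. 520.

\bibitem[JS]{JS} R. L. Jerrard and D. Smets, \emph{On the motion of a curve by its binormal curvature}, J. Eur. Math. Soc. 17 (2015), 1487--1515.

\bibitem[KT]{KT} L. Kim and Y. Tonegawa, \emph{On the mean curvature flow of grain boundaries}, Ann. Inst. Fourier 67 (2017), 43--142.

\bibitem[LT]{LT} T. Laux and K. Takasao, \emph{Convergence of a vector-valued Allen--Cahn system to Brakke's multiphase mean curvature flow}, arXiv:2608.26842.

\bibitem[Mor]{Mor} F. Morgan, \emph{Clusters minimizing area plus length of singular curves}, Math. Ann. 299 (1994), 697--714.

\bibitem[MR]{MR} L. Mugnai and M. R\"oger, \emph{The Allen--Cahn action functional in higher dimensions}, Interfaces Free Bound. 10 (2008), 45--78.

\bibitem[SW]{SW} F. Schulze and B. White, \emph{A local regularity theorem for mean curvature flow with triple edges}, J. Reine Angew. Math. 758 (2020), 281--305.

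\bibitem[Sim]{Sim} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem[ST]{ST} S. Stuvard and Y. Tonegawa, \emph{On the existence of canonical multi-phase Brakke flows}, Adv. Calc. Var. 17 (2024), 33--78.

\bibitem[Wh1]{Whi99} B. White, \emph{The deformation theorem for flat chains}, Acta Math. 183 (1999), 255--271.

\bibitem[Wh2]{Whi21} B. White, \emph{Mean curvature flow with boundary}, arXiv:1901.03008.

\bibitem[YE1]{YE25} Y. Yang and S. Esedo\=glu, \emph{Curvature flow of networks with triple junction drag}, arXiv:2509.06125.

\bibitem[YE2]{YE26} Y. Yang and S. Esedo\=glu, \emph{A phase-field method for curvature flow of networks with triple junction drag}, arXiv:2608.00293.

\end{thebibliography}

\end{document}
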